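# Approximation of finite-gap solutions of the focusing NLS hierarchy by multisoliton solutions, uniformly in the phases and the genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a finite-gap solution of the focusing NLS hierarchy with $N$ thin bands is close to a multisoliton solution with eigenvalues at the band centers, whatever its phases. At time zero the error is at most $2\sum_k|\delta_k|\cosh(2\eta_kx)$, where $|\delta_k|$ and $\eta_k$ are the half-length and the height of the $k$-th band. This bound is sharp. In the thermodynamic limit with exponentially thin bands, the approximation is exponentially accurate on space-time regions of size proportional to $N$. For random phases, convergence on compact sets requires only that the total length of the bands tend to zero. Jenkins and Tovbis treated a special family of phases on compact sets, and we also extend their estimates to all $(x,\mathbf t)$. The main tool is a genus-independent Lipschitz estimate for the dependence of isospectral sets on the branch points.

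## 1. Introduction

Integrable equations such as the focusing nonlinear Schrödinger (NLS) equation have two large families of explicit solutions, the multisolitons and the quasi-periodic finite-gap solutions. Both are used to model soliton gases, that is, irregular wave fields built from many interacting solitons. The two models are expected to describe the same wave fields.

The spectral theory of soliton gases [El, ET] starts from finite-gap solutions. In its thermodynamic limit the number $N$ of bands grows, the bands shrink (typically exponentially in $N$), and the phases are uniformly distributed on the isospectral torus.

The other approach takes large $N$ limits of $N$-soliton solutions. For regularly sampled norming constants the limits are primitive potentials in the sense of [DZZ]; see [GGJM, GGJMM, BGO]. More recent work covers random eigenvalues [GGMN] and gases that fill the whole line [GJZZ].

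At fixed genus the passage from bands to solitons is classical [BBEIM]. It has been studied through Riemann–Hilbert problems in [BG], and through theta functions for the KdV and KP equations in [BJT, Ko]. These degenerations do not come with error bounds that are uniform in the genus.

The closest result to ours is that of Jenkins and Tovbis [JT], who let the genus grow. They approximate a finite-gap solution by a multisoliton solution, and both by a primitive potential, under three restrictions:

1. The phases are tuned so that the resulting norming constants have size $1/N$ and sample a Hölder function. This excludes the random phases of the spectral theory.
2. The bands are regularly distributed and much shorter than their mutual distances.
3. The estimates hold on compact sets of $(x,\mathbf t)$. They extend to sets of size $O(\log N)$ under a growth hypothesis that is not verified there.

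We remove all three restrictions from the multisoliton approximation, and the third from the primitive potential approximation.

Our method does not perturb a Riemann–Hilbert problem (RHP) around a model. We close the bands continuously, by a differential equation for the polynomial Lax matrix. The equation has the form of a Schlesinger deformation, whose relation to hyperelliptic curves is known from [DIKZ, KK]. Motions of branch points have also been used to construct periodic solutions [GS, CI]. The new point is that in the focusing case the residues of the deformation can be chosen as multiples of *Hermitian involutions*. Their norms are then independent of the genus, the phases and the spacing of the bands.

**Organization of the rest of the paper.** Sections 1.1–1.3 introduce the hierarchy, the solutions and the thermodynamic limit, and Section 1.4 states the results. Section 2 collects background on Lax matrices. Section 3 constructs the deformation. Section 4 bounds the transfer matrix independently of the genus. Section 5 proves the main theorems, and Section 6 gives examples showing their sharpness.

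### 1.1. The focusing NLS hierarchy

Fix $\mathcal K\ge2$. Write $t_1=x$, $\mathbf t=(t_2,\dots,t_{\mathcal K})$, $|\mathbf t|=\sum_{\ell\ge2}|t_\ell|$, and
$$
\varphi(z;x,\mathbf t)=xz+\sum_{\ell=2}^{\mathcal K}t_\ell z^\ell,\qquad T(r)=\sum_{\ell=2}^{\mathcal K}\ell\, r^{\ell-1}|t_\ell| .
$$
A potential $\psi$ determines a formal series $\mathbf P=\sigma_3+\sum_{j\ge1}\mathbf P_jz^{-j}$ through
$$
\mathbf P^2=\mathbf I,\qquad \partial_x\mathbf P=[\mathbf B_1,\mathbf P],\qquad 
\mathbf B_1=-iz\sigma_3+\begin{bmatrix}0&\psi\\-\bar\psi&0\end{bmatrix}.
$$
In particular $\psi=-i(\mathbf P_1)_{12}$. The hierarchy [FNR] is the compatibility condition of
$$
\partial_{t_\ell}\boldsymbol\Phi=\mathbf B_\ell\boldsymbol\Phi,\qquad \mathbf B_\ell=-i\,[z^\ell\mathbf P]_{\ge0},\tag{1.1}
$$
where $[\,\cdot\,]_{\ge0}$ denotes the polynomial part. The flow $t_2$ is $i\psi_t+\frac12\psi_{xx}+|\psi|^2\psi=0$, and $t_3$ is the complex mKdV equation.

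### 1.2. Finite-gap and generalized soliton solutions

Let $\Gamma$ be a union of $m$ disjoint, piecewise smooth, oriented arcs with $\overline\Gamma=-\Gamma$. Let $\Lambda:\Gamma\to\mathbb C$ be constant on each arc, with $\Lambda(\bar z)=\overline{\Lambda(z)}$. Its values are the *phases*.

**Riemann–Hilbert Problem 1.1** ([JT, RHP 1.1]). Find $\mathbf M(z;x,\mathbf t)$, analytic off $\Gamma$, equal to $\mathbf I+O(z^{-1})$ at infinity, with at most fourth-root singularities at the endpoints of $\Gamma$, such that
$$
\mathbf M_+=\mathbf M_-(-i\sigma_2)e^{2i(\varphi+\Lambda)\sigma_3}\quad\text{on }\Gamma .
$$

This problem has a unique solution [BBEIM, DIZ], and $2i\lim_{z\to\infty}z\mathbf M_{12}$ is a finite-gap solution of the hierarchy.

We work with the polynomial description of these solutions. A *Lax matrix* of degree $m$ is a polynomial $\mathbf L(z)=z^m\sigma_3+O(z^{m-1})$ with Hermitian traceless coefficients. For $\boldsymbol\alpha\in(\mathbb C^+)^m$, with repetitions allowed, set
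$$
Q(z)=\prod_{j=1}^m(z-\alpha_j)(z-\bar\alpha_j),\qquad
\mathcal T(\boldsymbol\alpha)=\{\text{Lax matrices with }\mathbf L^2=Q\,\mathbf I\}.
$$
Each $\mathbf L\in\mathcal T(\boldsymbol\alpha)$ generates a global solution $\psi_{\mathbf L}$ of the hierarchy, with $\mathbf P=\mathbf L/\sqrt Q$ at the origin (Section 2). Its *transfer matrix* $\boldsymbol\Phi(z;x,\mathbf t)$ is the solution of (1.1) that equals $\mathbf I$ at the origin.

When the $\alpha_j$ are distinct, $\psi_{\mathbf L}$ is a finite-gap solution with branch points $\boldsymbol\alpha$, and $\mathcal T(\boldsymbol\alpha)$ is the isospectral torus [Pr]. Every solution obtained from RHP 1.1 has this form (Lemma 2.2).

The *Darboux transform* of a solution $\psi$ at $\zeta\in\mathbb C^+$ is
$$
\psi+4\,(\operatorname{Im}\zeta)\,\boldsymbol\pi_{12}(x,\mathbf t),\tag{1.2}
$$
where $\boldsymbol\pi$ is the orthogonal projection onto $\boldsymbol\Phi(\zeta;x,\mathbf t)u$ for a fixed vector $u\ne0$.

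A *generalized soliton solution* with background branch points $\boldsymbol\beta$ and eigenvalues among $\zeta_1,\dots,\zeta_N$ is obtained from some $\psi_{\mathbf L}$, $\mathbf L\in\mathcal T(\boldsymbol\beta)$, by at most one Darboux transformation at each $\zeta_k$. This is the Darboux description of the generalized solitons in [JT, §1.2]. For empty $\boldsymbol\beta$ it gives the ordinary multisolitons.

### 1.3. The thermodynamic limit setup

**Assumption 1.2.** The contour $\Gamma$ consists of $G+1\ge0$ background arcs, $N$ arcs $\gamma_k\subset\mathbb C^+$ with endpoints $\zeta_k\pm\delta_k$, and the reflections of the $\gamma_k$. All endpoints lie in the disc $|z|<R$. The numbers $R$ and $G$ do not depend on $N$.

Let $\boldsymbol\beta$ list the endpoints of the background arcs in $\mathbb C^+$, and put
$$
\boldsymbol\alpha=(\boldsymbol\beta,\zeta_1\pm\delta_1,\dots,\zeta_N\pm\delta_N),\qquad m=2N+G+1,\qquad \eta_k=\operatorname{Im}\zeta_k+|\operatorname{Im}\delta_k|.
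$$
Nothing is assumed about the phases, the distribution of the centers, or the distances between the bands, the background and the real axis. The parameter $n$ of [JT] is $2N$.

### 1.4. Main results

Let $a=\frac{\mathcal K-1}{\mathcal K+1}$, so that $a=\frac13$ for the NLS equation.

**Theorem 1.3.** *Under Assumption 1.2, let $\psi_{\rm fg}=\psi_{\mathbf L}$ for any $\mathbf L\in\mathcal T(\boldsymbol\alpha)$. In particular, $\psi_{\rm fg}$ may come from RHP 1.1 with any phases. There is a generalized soliton solution $\psi_{\rm sol}$, with background branch points $\boldsymbol\beta$ and eigenvalues among $\zeta_1,\dots,\zeta_N$, such that for all $(x,\mathbf t)$*
$$
|\psi_{\rm fg}-\psi_{\rm sol}|\le2\sum_{k=1}^N|\delta_k|\cosh\Big(2\eta_k\big(|x|+C|\mathbf t|+Cm^a|\mathbf t|^{1-a}\big)\Big).\tag{1.3}
$$
*The constant $C$ depends only on $R$ and $\mathcal K$.*

At $\mathbf t=0$, the factor $2$, the first power of $\delta_k$ and the rate $2\eta_k$ cannot be improved (Section 6.1). In the thermodynamic limit we obtain the following.

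**Corollary 1.4.** *The following statements hold uniformly in the phases.*

*(i) Suppose $|\delta_k|\le e^{-\nu N}$ and $\eta_k\le\eta\le R$ for all $k$. For each $\theta\in(0,1)$ there is $c>0$, independent of $N$, such that*
$$
|\psi_{\rm fg}-\psi_{\rm sol}|\le2Ne^{-\theta\nu N/2}\qquad\text{for}\quad|x|\le(1-\theta)\frac{\nu N}{2\eta},\quad|\mathbf t|\le cN .
$$

*(ii) If $N^{-a}\log\max_k|\delta_k|\to-\infty$, then $\psi_{\rm fg}-\psi_{\rm sol}\to0$ uniformly on compact sets.*

For a gas of positive mean intensity, the order $N$ of the spatial window is the largest possible (Section 6.2).

For random phases the term $m^a|\mathbf t|^{1-a}$ disappears. Call a probability measure on $\mathcal T(\boldsymbol\alpha)$ *stationary* if it is invariant under every flow $t_\ell$, $\ell\ge1$. The flows are translations of the torus, so uniformly distributed phases are stationary.

**Theorem 1.5.** *Under Assumption 1.2, suppose that $\sum_k|\delta_k|\le R$ and that $\mathbf L$ has a stationary law. There is a random variable $Y$ with $\mathbb E\,Y^{30}\le121$ such that every realization, with its approximant from Theorem 1.3, satisfies*
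$$
|\psi_{\rm fg}-\psi_{\rm sol}|\le3Y\sum_{k=1}^N|\delta_k|\,e^{2\eta_k(|x|+2T(40R))}\qquad\text{for all }(x,\mathbf t).
$$

Thus $\sum_k|\delta_k|\to0$ suffices for convergence in probability on compact sets. This is weaker than the shrinking condition of [JT]. With $\delta=\max_k|\delta_k|$ and $r_n$ the least distance between band centers, that condition reads
$$
\varepsilon_n:=\frac{\delta^2}{r_n^2}\Big(\frac n{r_n}+\frac1{nr_n^3}\Big)\to0 .
$$
Since $r_n=O(n^{-1/2})$, it forces $n^{5/4}\delta\to0$.

For their special phases, Jenkins and Tovbis obtain the error $O(\varepsilon_n)$. This is quadratic in $\delta$, so it is smaller than (1.3) for very thin bands. The next theorem keeps their rates and makes them global.

**Theorem 1.6.** *Let [JT, Assumption 1.6] hold. Let $\psi^{(n)}_{\rm fg}$, $\psi^{(n)}_{\rm sol}$ and $\psi_{\rm prim}$ be the finite-gap, generalized soliton and primitive potential solutions constructed there, and let $f(n)$ be the rate in [JT, Theorem 1.8]. There is a constant $C$ such that, for all large $n$ and all $(x,\mathbf t)$,*
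$$
|\psi^{(n)}_{\rm fg}-\psi^{(n)}_{\rm sol}|\le C\varepsilon_n\,e^{C(|x|+|\mathbf t|)},\qquad
|\psi^{(n)}_{\rm sol}-\psi_{\rm prim}|\le Cf(n)\,e^{C(|x|+|\mathbf t|)}.
$$

The growth hypothesis of [JT, Theorem 1.10] is therefore unnecessary. When $\varepsilon_n$ is exponentially small, the first estimate is effective on regions of size $n$ rather than $\log n$.

Theorems 1.3 and 1.5 follow from a statement about arbitrary spectra. For $\rho\ge2R$ define
$$
\kappa(\mathbf L;\rho)=\max_{|z|=\rho}\log\big\|\mathbf L(z)/\sqrt{Q(z)}\big\| .
$$

**Theorem 1.7.** *Let $\boldsymbol\alpha,\tilde{\boldsymbol\alpha}\in(\mathbb C^+)^m$ have all entries in $|z|<R$. Put $\epsilon=\sum_j|\alpha_j-\tilde\alpha_j|$ and $h_j=\max\{\operatorname{Im}\alpha_j,\operatorname{Im}\tilde\alpha_j\}$. For every $\mathbf L\in\mathcal T(\boldsymbol\alpha)$ there is $\tilde{\mathbf L}\in\mathcal T(\tilde{\boldsymbol\alpha})$ such that, for all $(x,\mathbf t)$,*
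$$
|\psi_{\mathbf L}-\psi_{\tilde{\mathbf L}}|\le\sum_{j=1}^m|\alpha_j-\tilde\alpha_j|\cosh\big(2h_j(|x|+\Omega)\big),\tag{1.4}
$$
*where*
$$
\Omega=\inf_{\rho\ge2R}\Big\{2T(4\rho)+\frac{\kappa(\mathbf L;\rho)}{3\rho}+\frac\epsilon{\rho^2}\Big\}.\tag{1.5}
$$

**Remark 1.8.** The norming constants of $\psi_{\rm sol}$ in Theorem 1.3 come from a differential equation, not from a closed formula. We do not know whether the term $m^a|\mathbf t|^{1-a}$ is needed for the worst phases. We also make no claim that the random wave fields themselves converge as $N\to\infty$.

### 1.5. Notational conventions

The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\|\cdot\|$ is the operator norm. We write $\mathbf X^*(z)=\mathbf X(\bar z)^\dagger$, and similarly for scalar functions. A prime denotes $\partial_z$. The root $\sqrt Q\sim z^m$ is taken in $|z|\ge R$.

If $\det\mathbf X=1$, then $\|\mathbf X^{-1}\|=\|\mathbf X\|\ge1$. If $\mathbf P$ is a traceless involution, then
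$$
\mathbf P=\mathbf K\sigma_3\mathbf K^{-1}\quad\text{with}\quad\det\mathbf K=1,\quad\|\mathbf K\|^2=\|\mathbf P\|.\tag{1.6}
$$
To see this, conjugate $\mathbf P$ unitarily to $\left[\begin{smallmatrix}1&2p\\0&-1\end{smallmatrix}\right]$ with $p\ge0$, and take eigenvectors of equal length as the columns of $\mathbf K$. Both norms in (1.6) then equal $p+\sqrt{1+p^2}$.

## 2. Background: Lax matrices and their transfer matrices

The material in this section is classical in substance [FNR, Pr, TU]. We prove the forms that we need.

For $\mathbf L\in\mathcal T(\boldsymbol\alpha)$, the function $\mathbf P=\mathbf L/\sqrt Q$ is analytic for $R\le|z|\le\infty$. It is a traceless involution with $\mathbf P^*=\mathbf P$. Define $\mathbf B_\ell$ by (1.1).

The equations $\partial_{t_\ell}\mathbf L=[\mathbf B_\ell,\mathbf L]$ are commuting polynomial vector fields on the space of Lax matrices. They preserve $Q$ and make the system (1.1) compatible [FNR]. Since $\|\mathbf L\|=|Q|^{1/2}$ on $\mathbb R$, the set $\mathcal T(\boldsymbol\alpha)$ is compact and the flows are global. We set $\psi_{\mathbf L}=-i(\mathbf P_1)_{12}$ along the flows. When the arguments $(x,\mathbf t)$ of $\mathbf L$ or $\mathbf P$ are omitted, the value at the origin is meant.

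The transfer matrix is entire in $z$ and smooth in $\mathbf L$. It satisfies
$$
\det\boldsymbol\Phi=1,\qquad\boldsymbol\Phi^*\boldsymbol\Phi=\mathbf I,\qquad\mathbf P(z;x,\mathbf t)=\boldsymbol\Phi\mathbf P\boldsymbol\Phi^{-1}.
$$
We also note that
$$
\text{conjugating }\mathbf P\text{ by }\mathbf I+\mathbf X/z+O(z^{-2})\text{ adds }2i\mathbf X_{12}\text{ to }-i(\mathbf P_1)_{12}.\tag{2.1}
$$

**Lemma 2.1.** *The function $\mathbf F=\boldsymbol\Phi e^{i\varphi\mathbf P}$ is analytic for $R\le|z|\le\infty$, with $\mathbf F=\mathbf I+\mathbf F_1/z+O(z^{-2})$ and*
$$
\psi_{\mathbf L}(x,\mathbf t)=\psi_{\mathbf L}(0,0)+2i(\mathbf F_1)_{12}.
$$
*Moreover, $\boldsymbol\Phi$ is the only entire function for which $\boldsymbol\Phi e^{i\varphi\mathbf P}\to\mathbf I$ as $z\to\infty$.*

*Proof.* We have $\mathbf F\mathbf P=\mathbf P(z;x,\mathbf t)\mathbf F$, so
$$
\partial_{t_\ell}\mathbf F=\big(\mathbf B_\ell+iz^\ell\mathbf P(z;x,\mathbf t)\big)\mathbf F .
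$$
The coefficient is analytic for $|z|\ge R$ and vanishes at infinity. This gives the expansion, and (2.1) gives the formula for $\psi_{\mathbf L}$. If $\tilde{\boldsymbol\Phi}$ is another such function, then $\tilde{\boldsymbol\Phi}\boldsymbol\Phi^{-1}$ is entire and tends to $\mathbf I$. ∎

**Lemma 2.2.** *The potential of RHP 1.1 equals $\psi_{\mathbf L}$ for some $\mathbf L\in\mathcal T(\boldsymbol\alpha)$, where $\boldsymbol\alpha$ lists the endpoints of $\Gamma$ in $\mathbb C^+$.*

*Proof.* Liouville's theorem and uniqueness give $\det\mathbf M=1$ and $\mathbf M^*=\mathbf M^{-1}$. Write $\mathbf M_0=\mathbf M(z;0,0)$, and continue $\sqrt Q$ to $\mathbb C\setminus\Gamma$.

The jump matrix anticommutes with $\sigma_3$, so $\mathbf L=\sqrt Q\,\mathbf M_0\sigma_3\mathbf M_0^{-1}$ has no jump. It is bounded at the endpoints, hence polynomial, and it belongs to $\mathcal T(\boldsymbol\alpha)$.

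The jump of $\mathbf Me^{-i\varphi\sigma_3}$ does not depend on $(x,\mathbf t)$, so $\mathbf Me^{-i\varphi\sigma_3}\mathbf M_0^{-1}$ is entire. Multiplying it by $e^{i\varphi\mathbf P}$ gives $\mathbf M\mathbf M_0^{-1}$, which tends to $\mathbf I$. By Lemma 2.1, $\mathbf F=\mathbf M\mathbf M_0^{-1}$. That lemma and (2.1) now identify the two potentials. ∎

**Proposition 2.3.** *If $\mathbf L\in\mathcal T(\boldsymbol\beta,\zeta_1,\zeta_1,\dots,\zeta_N,\zeta_N)$, then $\psi_{\mathbf L}$ is a generalized soliton solution with background branch points $\boldsymbol\beta$ and eigenvalues among $\zeta_1,\dots,\zeta_N$.*

*Proof.* By induction it suffices to treat $\mathbf L\in\mathcal T(\boldsymbol\beta,\zeta,\zeta)$ with arbitrary $\boldsymbol\beta$. Let $q=(z-\zeta)(z-\bar\zeta)$ and $b=(z-\zeta)/(z-\bar\zeta)$.

If $\mathbf L(\zeta)=0$, then $\mathbf L/q\in\mathcal T(\boldsymbol\beta)$ has the same $\mathbf P$ and generates the same solution.

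Otherwise $\mathbf L(\zeta)$ is a nonzero nilpotent matrix. Choose an orthonormal basis $(v,u)$ with $\mathbf L(\zeta)v=0$. In this basis
$$
\mathbf L=\begin{bmatrix}f&g\\g^*&-f\end{bmatrix},\qquad f=f^*,\quad f(\zeta)=g^*(\zeta)=0,\quad g(\zeta)\ne0 .
$$
Since $Q=f^2+gg^*$ vanishes at least twice at $\zeta$, so does $g^*$.

Let $\boldsymbol\pi_0$ be the orthogonal projection onto $u$, and let $\mathbf D_0=\mathbf I+(b-1)\boldsymbol\pi_0$. The entries of $\mathbf D_0^{-1}\mathbf L\mathbf D_0$ are $\pm f$, $bg$ and $(bg)^*$, all of which are polynomials divisible by $q$. Hence
$$
\mathbf L^\circ=q^{-1}\mathbf D_0^{-1}\mathbf L\mathbf D_0\in\mathcal T(\boldsymbol\beta),\qquad\mathbf P=\mathbf D_0\mathbf P^\circ\mathbf D_0^{-1}.
$$

Let $\boldsymbol\pi$ be the orthogonal projection onto $\boldsymbol\Phi^\circ(\zeta;x,\mathbf t)u$, and put $\mathbf D=\mathbf I+(b-1)\boldsymbol\pi$. The residues of $\mathbf D\boldsymbol\Phi^\circ\mathbf D_0^{-1}$ at $\zeta$ and $\bar\zeta$ are multiples of
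$$
(\mathbf I-\boldsymbol\pi)\boldsymbol\Phi^\circ(\zeta)\boldsymbol\pi_0\qquad\text{and}\qquad\boldsymbol\pi\boldsymbol\Phi^\circ(\bar\zeta)(\mathbf I-\boldsymbol\pi_0).
$$
The first vanishes by the choice of $\boldsymbol\pi$. The second vanishes because $\boldsymbol\Phi^\circ(\bar\zeta)=(\boldsymbol\Phi^\circ(\zeta)^\dagger)^{-1}$.

Thus $\mathbf D\boldsymbol\Phi^\circ\mathbf D_0^{-1}$ is entire. Its product with $e^{i\varphi\mathbf P}$ is $\mathbf D\mathbf F^\circ\mathbf D_0^{-1}\to\mathbf I$, so it equals $\boldsymbol\Phi$ by Lemma 2.1. It follows that $\mathbf P(z;x,\mathbf t)=\mathbf D\mathbf P^\circ(z;x,\mathbf t)\mathbf D^{-1}$. Since $b-1=-2i\operatorname{Im}\zeta/(z-\bar\zeta)$, (2.1) gives (1.2). ∎

## 3. Moving the branch points

Put $c_j=\tilde\alpha_j-\alpha_j$ and $\alpha_j(s)=\alpha_j+sc_j$ for $0\le s\le1$. A dot denotes $\partial_s$. Throughout this section we assume that
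$$
\alpha_1(s),\dots,\alpha_m(s)\text{ are distinct for every }s\in[0,1].\tag{3.1}
$$

### 3.1. The deformation

Suppose that $\alpha_j$ is a simple zero of $Q$. Then $\mathbf L_j=\mathbf L(\alpha_j)$ is nilpotent. It is nonzero, since otherwise $Q$ would vanish twice at $\alpha_j$. Define
$$
\boldsymbol\Sigma_j=\frac{[\mathbf L_j,\mathbf L_j^\dagger]}{\operatorname{tr}(\mathbf L_j\mathbf L_j^\dagger)} .
$$
In an orthonormal basis in which $\mathbf L_j$ is strictly upper triangular, $\boldsymbol\Sigma_j=\sigma_3$. So $\boldsymbol\Sigma_j$ is a traceless Hermitian involution, and
$$
[\boldsymbol\Sigma_j,\mathbf L_j]=2\mathbf L_j.\tag{3.2}
$$
We use these matrices as residues:
$$
\mathbf A(z)=\frac14\sum_{j=1}^m\Big(\frac{c_j}{z-\alpha_j}-\frac{\bar c_j}{z-\bar\alpha_j}\Big)\boldsymbol\Sigma_j .\tag{3.3}
$$

**Proposition 3.1.** *For every $\mathbf L\in\mathcal T(\boldsymbol\alpha)$ there is a smooth path $\mathbf L(s)\in\mathcal T(\boldsymbol\alpha(s))$, $0\le s\le1$, starting at $\mathbf L$, along which*
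$$
\dot{\mathbf P}=[\mathbf A,\mathbf P].\tag{3.4}
$$
*For $\rho\ge2R$ it satisfies $\kappa(\mathbf L(s);\rho)\le\kappa(\mathbf L;\rho)+2\epsilon/\rho$.*

*Proof.* Consider Lax matrices for which $Q=-\det\mathbf L$ has simple nonreal zeros, together with a labelling $\alpha_j$ of the zeros in $\mathbb C^+$. The $\alpha_j$ and $\boldsymbol\Sigma_j$ depend smoothly on $\mathbf L$. Consider the equation
$$
\dot{\mathbf L}=[\mathbf A,\mathbf L]-\frac12\sum_{j=1}^m\Big(\frac{c_j}{z-\alpha_j}+\frac{\bar c_j}{z-\bar\alpha_j}\Big)\mathbf L .\tag{3.5}
$$
By (3.2), the residue of the right side at $\alpha_j$ is $\frac12c_j\mathbf L_j-\frac12c_j\mathbf L_j=0$. Since $\mathbf A^*=-\mathbf A$, the right side is invariant under $*$, so it has no pole at $\bar\alpha_j$ either. It is therefore a polynomial of degree less than $m$ with Hermitian traceless coefficients. Hence (3.5) is a smooth vector field on this space of Lax matrices.

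Along its solutions, $2Q=\operatorname{tr}\mathbf L^2$ gives
$$
\frac{\dot Q}Q=-\sum_j\Big(\frac{c_j}{z-\alpha_j}+\frac{\bar c_j}{z-\bar\alpha_j}\Big).
$$
This shows that $\dot\alpha_j=c_j$, and it also gives (3.4). The solution stays in the compact union of the sets $\mathcal T(\boldsymbol\alpha(s))$. By (3.1) the zeros remain simple there, so the solution exists on $[0,1]$.

On $|z|=\rho\ge2R$ we have $\|\mathbf A\|\le\frac{\epsilon}{2(\rho-R)}\le\frac\epsilon\rho$. The last claim follows from (3.4) and Gronwall's inequality. ∎

### 3.2. The variation of the solution

**Proposition 3.2.** *Let $\psi$ and $\boldsymbol\Phi$ be the solution and transfer matrix of $\mathbf L(s)$. Then*
$$
\dot\psi(x,\mathbf t)=\frac i2\sum_{j=1}^m\big(c_j\mathbf S_j-\bar c_j\mathbf S_j^\dagger\big)_{12},\qquad
\mathbf S_j=\boldsymbol\Phi(\alpha_j(s))\,\boldsymbol\Sigma_j\,\boldsymbol\Phi(\alpha_j(s))^{-1}.\tag{3.6}
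$$
*Consequently*
$$
|\dot\psi(x,\mathbf t)|\le\sum_{j=1}^m|c_j|\cosh\big(2\log\|\boldsymbol\Phi(\alpha_j(s);x,\mathbf t)\|\big).\tag{3.7}
$$

*Proof.* For $|z|\ge R$ we have $\boldsymbol\Phi=\mathbf Fe^{-i\varphi\mathbf P}$. By (3.4), $\partial_se^{-i\varphi\mathbf P}=[\mathbf A,e^{-i\varphi\mathbf P}]$. Therefore
$$
\dot{\boldsymbol\Phi}\boldsymbol\Phi^{-1}+\boldsymbol\Phi\mathbf A\boldsymbol\Phi^{-1}
=\dot{\mathbf F}\mathbf F^{-1}+\mathbf F\mathbf A\mathbf F^{-1}
=\frac{\dot{\mathbf F}_1+\mathbf A_1}z+O(z^{-2}),
$$
where $\mathbf A_1=\lim_{z\to\infty}z\mathbf A$.

The term $\dot{\boldsymbol\Phi}\boldsymbol\Phi^{-1}$ is entire. Integrating over a large circle and using $\boldsymbol\Phi(\bar\alpha_j)=(\boldsymbol\Phi(\alpha_j)^\dagger)^{-1}$ gives
$$
\dot{\mathbf F}_1+\mathbf A_1=\frac14\sum_j\big(c_j\mathbf S_j-\bar c_j\mathbf S_j^\dagger\big).
$$
By (3.4), $\dot\psi(0,0)=2i(\mathbf A_1)_{12}$. Lemma 2.1 then gives $\dot\psi=2i(\dot{\mathbf F}_1+\mathbf A_1)_{12}$, which is (3.6).

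Next, $|(\mathbf S_j)_{12}|+|(\mathbf S_j)_{21}|$ is at most the trace norm of $\mathbf S_j$. Since $\det\mathbf S_j=-1$, the trace norm equals $\|\mathbf S_j\|+\|\mathbf S_j\|^{-1}$. Since $\|\boldsymbol\Sigma_j\|=1$, we have $1\le\|\mathbf S_j\|\le\|\boldsymbol\Phi(\alpha_j(s))\|^2$. This proves (3.7). ∎

## 4. Growth of the transfer matrix

By (3.7), it remains to bound $\boldsymbol\Phi$ in the disc $|z|<R$. The potential can be as large as a multiple of $m$, so direct estimates of the time flows in (1.1) are too weak. We use the maximum principle instead.

### 4.1. A bound in terms of the data on a circle

**Lemma 4.1.** *Let $\mathbf P$ be a traceless involution, analytic for $\rho\le|z|\le\infty$, with $\mathbf P^*=\mathbf P$. Let $\kappa=\max_{|z|=\rho}\log\|\mathbf P\|$. Let $\boldsymbol\Phi$ be entire, with $\det\boldsymbol\Phi=1$, $\boldsymbol\Phi^*\boldsymbol\Phi=\mathbf I$, and $\boldsymbol\Phi e^{i\varphi\mathbf P}\to\mathbf I$ at infinity. Then*
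$$
\log\|\boldsymbol\Phi(z)\|\le|\operatorname{Im}z|\Big(2|x|+2T(4\rho)+\frac\kappa{3\rho}\Big),\qquad|z|\le4\rho.\tag{4.1}
$$
*If $\boldsymbol\Phi$ is the transfer matrix of a Lax matrix, $2|x|$ may be replaced by $|x|$.*

*Proof.* By symmetry we may take $\operatorname{Im}z>0$. The function $\log\|\mathbf P\|$ is subharmonic and vanishes on the real axis. Comparison with the harmonic measure of the semicircle gives
$$
\log\|\mathbf P(z)\|\le\frac{2\kappa}\pi\arctan\frac{2\rho\operatorname{Im}z}{|z|^2-\rho^2}\le\frac{2\kappa\rho\operatorname{Im}z}{|z|^2},\qquad|z|\ge2\rho .
$$
By (1.6), $\|e^{i\varphi\mathbf P}\|\le e^{|\operatorname{Im}\varphi|}\|\mathbf P\|$. Also $|\operatorname{Im}z^\ell|\le\ell|z|^{\ell-1}\operatorname{Im}z$. So on $|z|=r\ge2\rho$,
$$
\log\|e^{i\varphi\mathbf P}\|\le\lambda(r)\operatorname{Im}z,\qquad\lambda(r)=|x|+T(r)+\frac{2\kappa\rho}{r^2}.
$$

The functions $u=\log\|\boldsymbol\Phi\|$ and $w=\log\|\boldsymbol\Phi e^{i\varphi\mathbf P}\|$ are subharmonic and locally Lipschitz. Both vanish on the real axis, and $w$ vanishes at infinity. Let $U(r)$ and $W(r)$ be the suprema of $u/\operatorname{Im}z$ and $w/\operatorname{Im}z$ on the upper semicircle of radius $r$. They are finite, and
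$$
|U(r)-W(r)|\le\lambda(r)\qquad\text{for }r\ge2\rho .
$$

Comparison with $\operatorname{Im}z$ in a half-disc shows that $U$ is nondecreasing. Comparison with $\operatorname{Im}z/|z|^2$ outside a half-disc shows that $r^2W(r)$ is nonincreasing. Hence
$$
U(4\rho)\le\tfrac14W(2\rho)+\lambda(4\rho)\le\tfrac14\big(U(4\rho)+\lambda(2\rho)\big)+\lambda(4\rho).
$$
It follows that
$$
U(4\rho)\le\tfrac13\lambda(2\rho)+\tfrac43\lambda(4\rho)\le\tfrac53\big(|x|+T(4\rho)\big)+\frac\kappa{3\rho},
$$
which proves (4.1).

For the last claim, apply (4.1) at $x=0$ and then integrate in $x$ at fixed $\mathbf t$. The Hermitian part of $\mathbf B_1$ is $(\operatorname{Im}z)\sigma_3$, whatever the size of $\psi$. So this step multiplies the norm by at most $e^{|\operatorname{Im}z||x|}$. ∎

### 4.2. Arbitrary phases

**Lemma 4.2.** *For every $\mathbf L\in\mathcal T(\boldsymbol\alpha)$ and $\rho\ge2R$, we have $\kappa(\mathbf L;\rho)\le4mR/\rho$.*

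*Proof.* The matrix $\mathbf L(z)/\prod_j(z-\bar\alpha_j)$ is bounded and analytic in $\mathbb C^+$, with norm one on $\mathbb R$. Its norm is therefore at most one in $\mathbb C^+$. For $\operatorname{Im}z>0$ and $|z|=\rho$ this gives
$$
\log\|\mathbf P(z)\|\le\frac14\sum_j\log\frac{|z-\bar\alpha_j|^2}{|z-\alpha_j|^2}\le\sum_j\frac{\operatorname{Im}z\,\operatorname{Im}\alpha_j}{|z-\alpha_j|^2}\le\frac{4mR}\rho .
$$
The lower half-plane follows from $\mathbf P^*=\mathbf P$. ∎

### 4.3. Random phases

For a stationary law, the bound of order $m$ can be replaced by one of order one. The proof averages along the flows, in the spirit of Whitham theory [FFM].

**Proposition 4.3.** *If $\mathbf L\in\mathcal T(\boldsymbol\alpha)$ has a stationary law, then $\mathbb E\,e^{2\kappa(\mathbf L;10R)}\le121$.*

*Proof.* Set $\mathbf P_0=\sigma_3$ and define
$$
b_j(z)=\mathbb E\operatorname{tr}\big(\mathbf P(z)\mathbf P_j\big),\qquad
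e_\ell(z)=i\,\mathbb E\operatorname{tr}\big(\mathbf P(z)\mathbf B_\ell'(z)\big)=\sum_{j=0}^{\ell-1}(\ell-j)z^{\ell-j-1}b_j(z),
$$
with $e_0=0$.

*Step 1: a bound on $e_\ell$.* Fix $z_0$ with $|z_0|=3R$, and let $D$ be the disc $|z-z_0|\le R$. Run only the flow $t_\ell$, for a time $\tau>0$. Write $\mathbf P^\tau$ and $\mathbf B_\ell^\tau$ for the values at that time. Since $\partial_\tau(\boldsymbol\Phi^{-1}\boldsymbol\Phi')=\boldsymbol\Phi^{-1}(\mathbf B_\ell^\tau)'\boldsymbol\Phi$, we have
$$
\int_0^\tau\operatorname{tr}\big(\mathbf P^s(\mathbf B_\ell^s)'\big)\,ds=\operatorname{tr}\big(\mathbf P\,\boldsymbol\Phi^{-1}\boldsymbol\Phi'\big).\tag{4.2}
$$

On $D$ we diagonalize $\mathbf P^\tau$ by Kato's transformation function [Ka, II §4.2]. That is, we solve
$$
\mathbf K_\tau'=\tfrac12(\mathbf P^\tau)'\,\mathbf P^\tau\mathbf K_\tau
$$
with $\mathbf K_\tau(z_0)$ given by (1.6). Because $\mathbf P^\tau$ anticommutes with its derivative,
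$$
\mathbf P^\tau=\mathbf K_\tau\sigma_3\mathbf K_\tau^{-1},\qquad\det\mathbf K_\tau=1,\qquad\operatorname{tr}(\sigma_3\mathbf K_\tau^{-1}\mathbf K_\tau')=0\quad\text{on }D.
$$
By compactness of $\mathcal T(\boldsymbol\alpha)$, the $\mathbf K_\tau$ are bounded on $D$ uniformly in $\tau$ and $\mathbf L$.

The matrix $\mathbf K_\tau^{-1}\boldsymbol\Phi\mathbf K_0$ commutes with $\sigma_3$, so it equals $e^{d(z)\sigma_3}$ with $d$ analytic on $D$. Substituting $\boldsymbol\Phi=\mathbf K_\tau e^{d\sigma_3}\mathbf K_0^{-1}$ shows that the right side of (4.2) equals $2d'$.

Lemma 4.1 with $\rho=2R$ gives
$$
|\operatorname{Re}d|\le\ell(8R)^\ell\tau+C_{\boldsymbol\alpha}\quad\text{on }D,
$$
where $C_{\boldsymbol\alpha}$ does not depend on $\tau$ or $\mathbf L$. By the Schwarz formula, $|d'(z_0)|\le\frac2R\sup_D|\operatorname{Re}d|$.

Now take expectations in (4.2), use stationarity, divide by $\tau$ and let $\tau\to\infty$. The constant $C_{\boldsymbol\alpha}$ drops out, leaving
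$$
|e_\ell(z)|\le\frac4R\,\ell(8R)^\ell\qquad\text{for }|z|=3R.
$$

*Step 2: the coefficients of $\mathbf P$.* For $j\ge1$ we have $b_j=e_{j+1}-2ze_j+z^2e_{j-1}$. Hence $|b_j|\le62(j+1)(8R)^j$ on $|z|=3R$.

Since $\mathbf P_j$ is Hermitian and traceless, the coefficient of $z^{-j}$ in $b_j$ is $\mathbb E\operatorname{tr}\mathbf P_j^2=2\,\mathbb E\|\mathbf P_j\|^2$. Cauchy's estimate gives
$$
\mathbb E\|\mathbf P_j\|^2\le31(j+1)(5R)^{2j}.
$$
Finally, $e^{\kappa(\mathbf L;10R)}\le1+\sum_{j\ge1}\|\mathbf P_j\|(10R)^{-j}$. By the Minkowski and Cauchy–Schwarz inequalities, its $L^2$ norm is at most
$$
1+\sqrt{31}\sum_{j\ge1}\sqrt{j+1}\;2^{-j}\le1+\sqrt{93}<11 .\qquad∎
$$

## 5. Error analysis and proofs of the main theorems

*Proof of Theorem 1.7.* Assume first that (3.1) holds, and let $\tilde{\mathbf L}=\mathbf L(1)$ be given by Proposition 3.1. That proposition and Lemmas 2.1 and 4.1 give, for every $\rho\ge2R$,
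$$
\log\|\boldsymbol\Phi(\alpha_j(s);x,\mathbf t)\|\le h_j\Big(|x|+2T(4\rho)+\frac{\kappa(\mathbf L;\rho)}{3\rho}+\frac\epsilon{\rho^2}\Big).
$$
Integrating (3.7) over $s\in[0,1]$ proves (1.4), with $\Omega$ replaced by the expression in braces in (1.5).

We pass to the general case by approximation. The discriminant of $-\det\mathbf L$ is a polynomial on the real affine space of Lax matrices. It is nonzero at $z^m\sigma_3+\sigma_1$. So $\mathbf L$ is a limit of Lax matrices $\mathbf L^{(l)}$ with distinct branch points $\boldsymbol\alpha^{(l)}\to\boldsymbol\alpha$.

For fixed distinct $\alpha_j$, condition (3.1) fails only if some $\tilde\alpha_i-\tilde\alpha_j$ lies on the ray $-(\alpha_i-\alpha_j)[0,\infty)$. Such targets form a nowhere dense set. We may therefore choose $\tilde{\boldsymbol\alpha}^{(l)}\to\tilde{\boldsymbol\alpha}$ so that (3.1) holds for each $l$.

The resulting matrices $\tilde{\mathbf L}^{(l)}$ are bounded, and a subsequence converges to some $\tilde{\mathbf L}\in\mathcal T(\tilde{\boldsymbol\alpha})$. For fixed $(x,\mathbf t,\rho)$, both sides of the estimate are continuous in the data. Pass to the limit and then take the infimum over $\rho$. ∎

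*Proof of Theorem 1.3.* Apply Theorem 1.7 with $\tilde{\boldsymbol\alpha}=(\boldsymbol\beta,\zeta_1,\zeta_1,\dots,\zeta_N,\zeta_N)$. By Proposition 2.3, $\psi_{\rm sol}=\psi_{\tilde{\mathbf L}}$ is a generalized soliton solution of the required type. The background points do not move, and each endpoint of $\gamma_k$ moves by $|\delta_k|$. Hence
$$
|\psi_{\rm fg}-\psi_{\rm sol}|\le2\sum_k|\delta_k|\cosh\big(2\eta_k(|x|+\Omega)\big).\tag{5.1}
$$
By Lemma 4.2 and the bound $\epsilon\le2mR$, every $\rho\ge2R$ satisfies
$$
\Omega\le2T(4\rho)+\frac{4mR}{\rho^2}\le C\Big(\rho^{\mathcal K-1}|\mathbf t|+\frac m{\rho^2}\Big).
$$
If $\mathbf t=0$, let $\rho\to\infty$. Otherwise take $\rho=\max\{2R,(m/|\mathbf t|)^{1/(\mathcal K+1)}\}$. In both cases $\Omega\le C(|\mathbf t|+m^a|\mathbf t|^{1-a})$. ∎

*Proof of Corollary 1.4.* We have $m\le(G+3)N$. For $|\mathbf t|\le cN$ this gives $\Omega\le C'(c+c^{1-a})N$, with $C'$ independent of $N$. Choose $c$ so small that $2\eta\Omega\le\theta\nu N/2$. Each term in the sum in (5.1) is then at most $e^{-\theta\nu N/2}$, which proves (i).

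On a compact set, the right side of (1.3) is at most $2N\max_k|\delta_k|\,e^{O(N^a)}$. This proves (ii). ∎

*Proof of Theorem 1.5.* Take $\rho=10R$ in (1.5), and put $Y=e^{\kappa(\mathbf L;10R)/15}$. Since $\eta_k<R$ and $\epsilon\le2R$,
$$
2\cosh\big(2\eta_k(|x|+\Omega)\big)\le2e^{1/25}\,Y\,e^{2\eta_k(|x|+2T(40R))}.
$$
The estimate now follows from (5.1), and the moment bound is Proposition 4.3. ∎

For Theorem 1.6 we compare two arbitrary dressed solutions. Call $\mathbf M(z;x,\mathbf t)$ *admissible at radius $\rho$* if the following hold:

- $\mathbf M$ is analytic for $\rho\le|z|\le\infty$, with $\mathbf M(\infty)=\mathbf I$, $\det\mathbf M=1$ and $\mathbf M^*=\mathbf M^{-1}$.
- With $\mathbf M_0=\mathbf M(z;0,0)$, the function $\boldsymbol\Phi=\mathbf Me^{-i\varphi\sigma_3}\mathbf M_0^{-1}$ extends to an entire function.

Its potential is $\psi=2i\lim_{z\to\infty}z\mathbf M_{12}$.

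**Proposition 5.1.** *Let $\mathbf M$ and $\tilde{\mathbf M}$ be admissible at radius $\rho$, with $\|\mathbf M_0\|,\|\tilde{\mathbf M}_0\|\le H$ on $|z|=\rho$. Then, for all $(x,\mathbf t)$,*
$$
|\tilde\psi-\psi|\le2\rho H^{4/3}e^{4\rho(|x|+T(4\rho))}\max_{|z|=\rho}\|\tilde{\mathbf M}_0\mathbf M_0^{-1}-\mathbf I\| .
$$

*Proof.* We have $\tilde{\mathbf M}\mathbf M^{-1}=\tilde{\boldsymbol\Phi}\tilde{\mathbf M}_0\mathbf M_0^{-1}\boldsymbol\Phi^{-1}$, and $\tilde{\boldsymbol\Phi}\boldsymbol\Phi^{-1}$ is entire. Therefore
$$
\tilde\psi-\psi=\frac1\pi\oint_{|z|=\rho}\Big(\tilde{\boldsymbol\Phi}\big(\tilde{\mathbf M}_0\mathbf M_0^{-1}-\mathbf I\big)\boldsymbol\Phi^{-1}\Big)_{12}\,dz .
$$
Lemma 4.1 applies with $\mathbf P=\mathbf M_0\sigma_3\mathbf M_0^{-1}$ and $\kappa\le2\log H$, because $\boldsymbol\Phi e^{i\varphi\mathbf P}=\mathbf M\mathbf M_0^{-1}$. It gives
$$
\|\boldsymbol\Phi\|\le H^{2/3}e^{2\rho(|x|+T(4\rho))}\quad\text{on }|z|=\rho,
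$$
and the same bound for $\tilde{\boldsymbol\Phi}$. ∎

*Proof of Theorem 1.6.* Let $\mathbf M_{\rm fg}$, $\mathbf M_{\rm sol}$ and $\mathbf M_{\rm prim}$ solve RHPs 1.1, 3.4 and 4.2 of [JT]. Their potentials are the three solutions in the theorem.

The jumps of these problems are Schwarz symmetric and have the form $e^{-i\varphi\sigma_3}\mathbf V(z)e^{i\varphi\sigma_3}$, on contours contained in a fixed disc. As in Lemma 2.2, all three solutions are admissible at a fixed large radius $\rho$.

We use Propositions 5.2 and 4.8 of [JT] only at $(x,\mathbf t)=(0,0)$. There they state that, uniformly on $|z|=\rho$,
$$
\mathbf M_{\rm fg}\mathbf M_{\rm sol}^{-1}=\mathbf I+O(\varepsilon_n),\qquad\mathbf M_{\rm sol}\mathbf M_{\rm prim}^{-1}=\mathbf I+O(f(n)).
$$
Since $\mathbf M_{\rm prim}$ does not depend on $n$, the constant $H$ can be chosen independently of $n$. Apply Proposition 5.1 to each pair. ∎

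## 6. Explicit examples and sharpness

### 6.1. One thin band

Take zero background and $0<\delta<\eta$. Let $\Gamma$ consist of the segment $[i(\eta-\delta),i(\eta+\delta)]$ and its reflection, both oriented upward, and let $\Lambda=0$. At the origin, RHP 1.1 is solved by
$$
\mathbf M=w^{-\sigma_2},\qquad w^4=\frac{z^2-2i\delta z+\eta^2-\delta^2}{z^2+2i\delta z+\eta^2-\delta^2}.
$$
The Lax matrix is $\mathbf L=(z^2+\eta^2-\delta^2)\sigma_3-2\delta z\sigma_1$. The equation $\partial_x\mathbf L=[\mathbf B_1,\mathbf L]$ gives
$$
\psi_{xx}=4(\eta^2+\delta^2)\psi-2|\psi|^2\psi,\qquad\psi(0)=2i\delta,\quad\psi_x(0)=0 .
$$
Hence $\psi_{\rm fg}(x,0)/(2i\delta)\to\cosh(2\eta x)$ locally uniformly as $\delta\to0$.

The possible approximants with eigenvalue $i\eta$ are $0$ and $2\eta e^{i\vartheta}\operatorname{sech}(2\eta(x-x_0))$. Suppose that, along a sequence $\delta\to0$, they satisfy (1.3) at $\mathbf t=0$ with the right side multiplied by some $b<1$. Then $\psi_{\rm sol}(0,0)=O(\delta)$. Along a subsequence, $\psi_{\rm sol}/(2i\delta)$ therefore tends to $ce^{\pm2\eta x}$ for some $c\in\mathbb C$, and
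$$
|\cosh(2\eta x)-ce^{\pm2\eta x}|\le b\cosh(2\eta x)\qquad\text{for all }x.
$$
Letting $x\to\mp\infty$ gives $b\ge1$, a contradiction.

The same limit excludes an error $o(\delta)$ on any interval, and an error $O(\delta e^{2\eta'|x|})$ with $\eta'<\eta$. In particular, the quadratic rate of [JT] cannot hold for general phases.

### 6.2. Many bands

The constant in Theorem 1.7 is sharp in every genus. For distinct branch points, the maximum of $|\psi_{\mathbf L}(0,0)|$ over $\mathcal T(\boldsymbol\alpha)$ is $\sum_j\operatorname{Im}\alpha_j$ [BT, Wr]. Start from a maximizer and lower the branch points vertically. Every $\tilde{\mathbf L}\in\mathcal T(\tilde{\boldsymbol\alpha})$ then satisfies
$$
|\psi_{\mathbf L}(0,0)-\psi_{\tilde{\mathbf L}}(0,0)|\ge\sum_j|\alpha_j-\tilde\alpha_j| ,
$$
which equals the right side of (1.4) at the origin.

Finally, take zero background and a stationary law with mean intensity $\mathbb E|\psi_{\rm fg}|^2\ge I_0>0$. Suppose that at $\mathbf t=0$ every realization is within $\varepsilon$, on $[-X,X]$, of a multisoliton with at most $N$ eigenvalues in $|z|<R$. Such a multisoliton has mass $4\sum_k\operatorname{Im}\zeta_k\le4NR$. Therefore
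$$
\int_{-X}^X|\psi_{\rm fg}|^2\,dx\le8NR+4X\varepsilon^2 .
$$
Taking expectations gives $X\le4NR/(I_0-2\varepsilon^2)$ whenever $2\varepsilon^2<I_0$. So for a gas whose mean intensity stays positive, the spatial window in Corollary 1.4(i) has the optimal order.
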